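\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\TC}{TC}
\def\co{\colon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The category of a product with a sphere]{The Lusternik-Schnirelmann category of a product with a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By means of a parametrized Berstein-Hilton invariant we prove Iwase's conjecture: $\cat(X\times S^{k+1})\le\cat(X\times S^k)$ for every connected CW-complex $X$ and every $k\ge1$. We also show that $\cat(X\times(A\rtimes B))=\cat(X\times A)$ for every co-H-space $A$, with no assumption on connectivity.
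\end{abstract}

\maketitle

\section{Introduction}

A space $X$ has \emph{Lusternik-Schnirelmann category} $\cat X\le m$ if it is a union of $m+1$ open sets whose inclusions into $X$ are null-homotopic. The invariant comes from critical point theory: a smooth function on a closed manifold $M$ has more than $\cat M$ critical points. Our general reference is~\cite{CLOT}.

The category of a product is hard to determine even when one factor is a sphere. The product inequality leaves two possibilities for $\cat(X\times S^k)$, namely $\cat X$ and $\cat X+1$, and Ganea~\cite{Ga} asked whether the second one always takes place. Iwase~\cite{Iw1} showed that it does not. His examples rest on a Hopf invariant which is nonzero but is killed by suspensions, and in place of Ganea's conjecture he proposed the following one, see \cite[Conjecture 1.4]{Iw1} and~\cite{Iw2}. For every $X$ there is a number $1\le n(X)\le\infty$ such that
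\[
\cat(X\times S^k)=\begin{cases}\cat X+1 & \text{for } k<n(X),\\ \cat X & \text{for } k\ge n(X).\end{cases}
\]
In other words, a failure of Ganea's formula for $S^k$ should force a failure for $S^{k+1}$.

Iwase, Stanley and Strom~\cite{ISS} proved this implication for all $k$ above a bound depending on $X$, and left the small values of $k$ open. They deduced it from a theorem on the half-smash product $A\rtimes B=(A\times B)/(\{*\}\times B)$ with a highly connected space $A$. Later Stanley and Strom~\cite{SS} obtained the equality $\cat(X\times(A\rtimes B))=\cat(X\times A)$, again for $A$ highly connected relative to $X$; connectivity greater than $\dim X$ is sufficient.

We prove the conjecture without restrictions. Throughout the paper $X$ and $A$ are connected pointed CW-complexes and $B$ is a nonempty CW-complex. None of them is assumed to be finite dimensional or simply connected.

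\begin{theorem}\label{main}
For every $X$ and every $k\ge1$,
\[\cat(X\times S^{k+1})\le\cat(X\times S^k).\]
Consequently, Iwase's conjecture is true.
\end{theorem}

The same method removes the connectivity hypothesis from the Stanley-Strom equality when $A$ is a co-H-space, that is, when $\cat A\le1$.

\begin{theorem}\label{half}
For all $X$, $A$ and $B$,
\[\cat(X\times A)\le\cat(X\times(A\rtimes B))\le\cat(X\times A)+1.\]
If $\cat A\le1$, then $\cat(X\times(A\rtimes B))=\cat(X\times A)$.
\end{theorem}

It follows that the main theorem of~\cite{ISS} holds for every noncontractible $A$.

\begin{corollary}\label{iss}
If $A$ is not contractible and $\cat(X\times A)=\cat X<\infty$, then $\cat(X\times(A\rtimes B))<\cat X+\cat(A\rtimes B)$ for every $B$.
\end{corollary}

The formulation of our criterion below follows the work of Dranishnikov and Sadykov on connected sums~\cite{DS}. They define the Berstein-Hilton invariant~\cite{BH} for abstract fibrations, as a set indexed by all sections over a punctured manifold. Whether this set contains zero decides the category of the closed manifold, and the rest is a study of formal properties of the invariant. We let $X\times\{*\}$ play the role of the punctured manifold and $X\times D^k$ the role of the top cell. No statement of~\cite{DS} is used in our proofs.

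The result is a necessary and sufficient condition for $\cat(X\times S^k)=\cat X$, valid for all $X$ and $k$ (Theorem~\ref{criterion}). For mapping cones, and under a condition on dimension and category, a criterion in terms of Hopf invariants was given in~\cite{Iw2}. Fiberwise suspensions were brought into this problem in~\cite{SST} and~\cite{V}.

The difficulty is that a section of the Ganea fibration over $X\times S^k$ need not be compatible with the product structure. Its $X$-component may depend on the point of $S^k$, and over $X\times\{*\}$ it may involve essential families of loops in $S^k$. Lemma~\ref{untwist} removes the first defect, which is enough for Theorem~\ref{main}. Theorem~\ref{normal} removes the second.

\section{The Berstein-Hilton invariant}

\subsection{Fiberwise joins}
We work with compactly generated spaces. By a fibration we mean a Hurewicz fibration with nonempty fibers. Maps between fibrations over the same base, and homotopies of such maps or of sections, are understood to be fiberwise.

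The join $E_0*\cdots*E_n$ of fibrations over $Y$ consists of the formal sums $t_0e_0+\cdots+t_ne_n$, where the points $e_i\in E_i$ lie over one point of $Y$, $t_i\ge0$, $\sum t_i=1$, and terms with $t_i=0$ are omitted. It is a fibration whose fibers are the joins of the fibers. We use Milnor's topology: a map to the join is continuous if the functions $t_i$ are continuous and each $e_i$ is continuous on the set $\{t_i>0\}$. The join $E_0*E_1$ is fiber homotopy equivalent, relative to $E_0$ and $E_1$, to the double mapping cylinder of $E_0\leftarrow E_0\times_YE_1\to E_1$.

Let $s$ be a section of a fibration $E$ over $Y$ and let $E'\subset E$ be a subfibration. We denote by $D(s,E')$ the fibration over $Y$ whose fiber at $y$ is the space of paths in $E_y$ from $s(y)$ to $E'_y$. If $s=\sum t_ie_i$ is a section of $E_0*\cdots*E_n$ and $E'=E_0*\cdots*E_{n-1}$, then the segment from $s$ to $\sum_{i<n}\frac{t_i}{1-t_n}e_i$ is a section of $D(s,E')$ over $\{t_n<1\}$. We denote it by $d(s)$.

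Let $PA\to A$ be the space of paths issuing from the base point, projected to the end point, and let $P=X\times PA$, a fibration over $X\times A$. We identify $X$ with $X\times\{*\}$. The constant path $o$ defines a section of the restriction $P|X$, and hence of $(Z*P)|X$ for any fibration $Z$ over $X\times A$. All these sections are denoted by $o$.

\begin{lemma}\label{ext}
Let $f\co Z\to E$ be a map of fibrations over $X\times A$ and let $e$ be a section of $E|X$. Suppose that the restriction of $f$ to $Z|X$ is homotopic to the composition of the projection $Z|X\to X$ with $e$. Then there is a map $F\co Z*P\to E$ such that $F\circ o$ is homotopic to $e$.
\end{lemma}
\begin{proof}
The map $o\co X\to P$ is an ordinary homotopy equivalence. Since $Z$ is a fibration, so is the induced map $Z|X\to Z\times_{X\times A}P$. Let $K$ be the double mapping cylinder of $Z\leftarrow Z|X\to X$. By the gluing lemma the natural map $K\to Z*P$ is an ordinary homotopy equivalence, and it commutes with the projections to $X\times A$. As $E$ is a fibration, it induces a bijection between the fiberwise homotopy classes of maps $Z*P\to E$ and $K\to E$. The maps $f$ and $e$, together with the given homotopy, define a map $K\to E$. We take for $F$ a map corresponding to it.
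\end{proof}

\subsection{Definition of the invariant}
For a fibration $\Phi$ over $X$ we put
\[J_A\Phi=(\Phi\times A)*P.\]
A point of this fibration over $(x,a)$ has the form $(1-t)\varphi+t\gamma$, where $\varphi\in\Phi_x$ and $\gamma$ is a path from $*$ to $a$. Let $\Gamma(\Phi,A)$ be the space of sections of $J_A\Phi|X$, with base point $o$. The fiber of $J_A\Phi|X$ at $x$ is $\Phi_x*\Omega A$, so every loop $\beta\in\Omega A$ defines a section $x\mapsto\beta$.

\begin{definition}
The \emph{Berstein-Hilton invariant} $H(\Phi,A)$ is the pointed homotopy class of the resulting map $\Omega A\to\Gamma(\Phi,A)$.
\end{definition}

To prove that $H(\Phi,A)=0$ it suffices to find a free null-homotopy, since the action of the fundamental group fixes the class of the constant map. Like the classical invariant, $H(\Phi,A)$ is the obstruction to extending a section.

\begin{prop}\label{obstruction}
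Suppose that $\cat A\le1$. Then $H(\Phi,A)=0$ if and only if $o$ extends to a section of $J_A\Phi$ over $X\times A$. If $A=\Sigma C$, then both conditions are equivalent to the vanishing of the restriction of $H(\Phi,A)$ to $C\subset\Omega\Sigma C$.
\end{prop}
\begin{proof}
Let $g\co\Sigma C\to A$ be a pointed map with adjoint $\hat g\co C\to\Omega A$. Pull $J_A\Phi$ back to $X\times C\times[0,1]$ by means of $g$. Prolonging each path that ends at $g(c,u)$ by the arc $g(c,[u,1])$, we get a fiber homotopy equivalence of this pullback with $(J_A\Phi|X)\times C\times[0,1]$. It takes $o$ to $\hat g(c)$, up to reparametrization, for $u=0$, and to $o$ for $u=1$ or $c=*$. Hence $1\times g$ has a lift to $J_A\Phi$ which equals $o$ on $X$ if and only if $H(\Phi,A)\circ\hat g=0$.

If $o$ extends, then such a lift exists for every $g$. If $g$ has a pointed right homotopy inverse, then conversely such a lift gives an extension of $o$, by the homotopy lifting property. For the first claim we take for $g$ the evaluation $\Sigma\Omega A\to A$, which has a right homotopy inverse because $\cat A\le1$. For the second we take the identity of $\Sigma C$.
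\end{proof}

In particular, for $A=S^k$ the vanishing of the invariant is decided by one element of $\pi_{k-1}\Gamma(\Phi,S^k)$.

\section{Properties of the Berstein-Hilton invariant}

\subsection{Fibrations over $X\times A$}
If $\cat A\le1$, then $PA*PA\to A$ has a section
\begin{equation}\label{kappa}
a\mapsto(1-\lambda(a))\,\gamma_0(a)+\lambda(a)\,\gamma_1(a).
\end{equation}
Since the fiber $\Omega A*\Omega A$ is path connected, we may and will assume that $\lambda(*)=0$ and $\gamma_0(*)=o$.

The next lemma says that after taking the join with $P$ a fibration over $X\times A$ can be replaced by one which is constant along $A$.

\begin{lemma}\label{untwist}
Suppose that $\cat A\le1$, and let $Z$ be a fibration over $X\times A$. If $Z*P$ has a section, then so does $J_A(Z|X)$.
\end{lemma}
\begin{proof}
Let $z\in Z$ lie over $(x,a)$ and let $\gamma$ be a path from $*$ to $a$. A lifting function for $Z$ transports $z$ backwards along $\{x\}\times\gamma$ to a point $\theta(z,\gamma)$ over $(x,*)$. Define $f\co Z\to J_A(Z|X)$ by
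\[f(z)=\lambda(a)\,\theta(z,\gamma_1(a))+(1-\lambda(a))\,\gamma_0(a).\]
For $a=*$ we have $f(z)=o$. Therefore Lemma~\ref{ext} gives a map $Z*P\to J_A(Z|X)$, which we compose with the given section.
\end{proof}

\subsection{Suspensions}

\begin{prop}\label{susp}
If $J_A\Phi$ has a section, then $H(\Phi,\Sigma A)=0$.
\end{prop}
\begin{proof}
Write the section as $s(x,a)=(1-t)\varphi+t\gamma$, and let $\eta\co A\to\Omega\Sigma A$ be the standard inclusion. The formula
\[h_u(a)(x)=(1-t)\varphi+t\,\eta(\gamma(u)),\qquad 0\le u\le1,\]
defines a homotopy of maps $A\to\Gamma(\Phi,\Sigma A)$. Here $h_1(a)=(1-t)\varphi+t\eta(a)$ and $h_0(a)=(1-t)\varphi+to$. The points $\eta(a)$ and $o$ are defined also where $t=0$. Hence we can increase $t$ linearly to $1$, which deforms $h_1$ to the restriction of $H(\Phi,\Sigma A)$ to $A$, and $h_0$ to the constant map. It remains to apply Proposition~\ref{obstruction}.
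\end{proof}

\subsection{Half-smash products}
For $b\in B$ let $j_b\co A\to A\rtimes B$ be the pointed map $a\mapsto[a,b]$. Each $j_b$ embeds $A$ as a retract. If $\cat A\le1$, then $\cat(A\rtimes B)\le1$, since $A\rtimes B$ is a homotopy retract of the suspension $(\Sigma\Omega A)\rtimes B$.

\begin{prop}\label{smash}
If $\cat A\le1$ and $H(\Phi,A)=0$, then $H(\Phi,A\rtimes B)=0$.
\end{prop}
\begin{proof}
By Proposition~\ref{obstruction} there is a section $s(x,a)=(1-t)\varphi+t\gamma$ of $J_A\Phi$ which extends $o$. The point $(1-t)\varphi+t(j_b\circ\gamma)$ of $J_{A\rtimes B}\Phi$ lies over $(x,[a,b])$. For $a=*$ it equals $o$, whatever $b$ is. So we obtain a section of $J_{A\rtimes B}\Phi$ which extends $o$.
\end{proof}

\subsection{Arbitrary sections}
A section of $J_A\Phi$ may have a restriction to $X$ which is not homotopic to $o$. Nevertheless, its existence forces the invariant to vanish. This subsection is not needed for Theorem~\ref{main}.

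\begin{lemma}\label{step}
Suppose that $\cat A\le1$ and that $s$ is a section of $J_A\Phi$. Let $\Pi=D(s|X,o)$ be the fibration over $X$ whose fiber at $x$ is the space of paths in $\Phi_x*\Omega A$ from $s(x,*)$ to $o$. Then
\begin{enumerate}
\item $J_A\Pi$ has a section;
\item there is a map $F\co J_A\Pi\to J_A\Phi$ with $F\circ o$ homotopic to $o$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $s=(1-t)\varphi+t\gamma$ and put $Z=D(s,\Phi\times A)$. Then $(1-t)\,d(s)+t\gamma$ is a section of $Z*P$. By Lemma~\ref{untwist}, $J_A(Z|X)$ has a section. A point of $Z|X$ is a path in $\Phi_x*\Omega A$ from $s(x,*)$ to some point of $\Phi_x$. Prolonging it by the segment from that point to $o$, we get a map $Z|X\to\Pi$, and hence a map $J_A(Z|X)\to J_A\Pi$.

(2) Let $f\co\Pi\times A\to J_A\Phi$ be the projection to $X\times A$ followed by $s$. Over $X$ it takes a path to its initial point. Moving along the path deforms this restriction to the projection followed by $o$. Now apply Lemma~\ref{ext}.
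\end{proof}

\begin{theorem}\label{normal}
If $\cat A\le1$ and $J_A\Phi$ has a section, then $H(\Phi,A)=0$.
\end{theorem}
\begin{proof}
\emph{Suppose first that $A$ is simply connected.} Starting from $\Phi_0=\Phi$, we apply Lemma~\ref{step} repeatedly. By (1) the process never stops. It yields fibrations $\Phi_n$ over $X$ and, by (2), a tower
\[J_A\Phi_0\xleftarrow{F_0}J_A\Phi_1\xleftarrow{F_1}J_A\Phi_2\longleftarrow\cdots\]
together with homotopies from $o$ to $F_n\circ o$. The fiber of $\Phi_0$ is nonempty, that is, $(-1)$-connected. If the fiber of $\Phi_n$ is $(n-1)$-connected, then its join with the connected space $\Omega A$ is $(n+1)$-connected. The fiber of $\Phi_{n+1}$ is homotopy equivalent to the loop space of this join, and so it is $n$-connected. Thus the fiber of $J_A\Phi_n$ is $(n+1)$-connected for all $n$.

Let $L$ be the fiberwise homotopy limit of the tower. Its points are the sequences $(z_n,\omega_n)_{n\ge0}$, where all $z_n\in J_A\Phi_n$ lie over one point of $X\times A$ and $\omega_n$ is a path in the fiber from $z_n$ to $F_n(z_{n+1})$. Being the limit of a tower of fibrations, $L$ is a fibration over $X\times A$. Its fiber is the homotopy limit of a tower of spaces whose connectivity tends to infinity. By Milnor's exact sequence this fiber is weakly contractible.

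The sections $o$ and the homotopies above form a section of $L|X$. Since $(X\times A,X)$ is a CW-pair, it extends to a section of $L$. The component $z_0$ of the extension is a section of $J_A\Phi$ which extends $o$. Hence $H(\Phi,A)=0$ by Proposition~\ref{obstruction}.

\emph{Suppose now that $\pi_1(A)\ne1$.} This group is a retract of $\pi_1(\Sigma\Omega A)$, so it is free. Choose a loop $\ell$ and a homomorphism $\chi\co\pi_1(A)\to\mathbb Z$ with $\chi[\ell]=1$. We regard $\ell$ as a $1$-periodic map $\mathbb R\to A$. Let $s$ be the given section, and for $(x,u)\in X\times\mathbb R$ write
\[s(x,\ell(u))=(1-t)\varphi+t\gamma.\]
Where $t>0$, let $N(x,u)$ be the value of $\chi$ on the loop which follows $\ell$ from time $0$ to time $u$ and returns along $\gamma$. The function $N$ is locally constant on $\{t>0\}$, and $N(x,u+1)=N(x,u)+1$.

By compactness of $[0,1]$, each point of $X$ has a neighborhood $W$ such that $N$ is bounded on $(W\times[0,1])\cap\{t\ge1/2\}$. Using a partition of unity we find a continuous function $R\co X\to(0,\infty)$ such that on the set $\{t\ge1/2\}$ we have $N(x,u)>0$ for $u\ge R(x)$ and $N(x,u)<0$ for $u\le-R(x)$. Put $\tau=\max\{0,2t-1\}$. For $\beta\in\Omega A$ and $-1\le v\le1$ define
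\[
h_v(\beta)(x)=\begin{cases}(1-\tau)\varphi+\tau\beta & \text{if } \tau>0 \text{ and } N>0,\\ (1-\tau)\varphi+\tau o & \text{otherwise,}\end{cases}
\]
where $\tau$, $\varphi$ and $N$ are evaluated at $(x,vR(x))$. Since $N$ is locally constant, this is a homotopy of maps $\Omega A\to\Gamma(\Phi,A)$. By the choice of $R$, we have $h_1(\beta)=(1-\tau)\varphi+\tau\beta$ and $h_{-1}(\beta)=(1-\tau)\varphi+\tau o$ everywhere. Increasing $\tau$ to $1$, we see that $h_1$ represents $H(\Phi,A)$ up to free homotopy and that $h_{-1}$ is null-homotopic.
\end{proof}

\section{Lusternik-Schnirelmann category}

\subsection{Ganea fibrations}
The $m$-th Ganea fibration $G_mX\to X$ is the join of $m+1$ copies of $PX\to X$. We identify $G_{m-1}X$ with the subfibration $\{t_m=0\}$. The following is due to Schwarz~\cite{Sch}, see also~\cite{CLOT}.

\begin{theorem}
A connected CW-complex $X$ has $\cat X\le m$ if and only if $G_mX\to X$ has a section.
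\end{theorem}

Let $m\ge1$. For a section $\sigma$ of $G_mX$ we put $\Phi_\sigma=D(\sigma,G_{m-1}X)$. Its fibers are nonempty because the fibers of $G_mX$ are path connected. We define
\[H_m(X,A)=\{H(\Phi_\sigma,A)\},\]
where $\sigma$ runs through the sections of $G_mX$. This set is empty if $\cat X>m$. We say that it \emph{contains zero} if $H(\Phi_\sigma,A)=0$ for some $\sigma$.

\subsection{Products with co-H-spaces}
Iwase~\cite{Iw1},~\cite{Iw2} showed that if $\cat X=m$, then $\cat(X\times S^k)=m$ if and only if the map
\[G_mX\times\{*\}\cup G_{m-1}X\times S^k\to X\times S^k\]
has a homotopy section. The fibration $J_{S^k}\Phi_\sigma$ is a model for the homotopy pullback of this union along $\sigma\times1\co X\times S^k\to G_mX\times S^k$. What is new in the next theorem is that these special pullbacks suffice. We give a direct proof.

\begin{theorem}\label{criterion}
Let $m\ge1$ and $\cat A\le1$. The following conditions are equivalent:
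\begin{enumerate}
\item $\cat(X\times A)\le m$;
\item $J_A\Phi_\sigma$ has a section for some section $\sigma$ of $G_mX$;
\item $H_m(X,A)$ contains zero.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). Let $\sum_{i=0}^mt_i(e_i,\beta_i)$ be a section of $G_m(X\times A)$, where $e_i\in PX$ and $\beta_i\in PA$. Forgetting the paths $\beta_i$, we obtain a section $\mu=\sum t_ie_i$ of the fibration $G_mX\times A$ over $X\times A$. Put $Z=D(\mu,G_{m-1}X\times A)$ and $\sigma=\mu|X$, so that $Z|X=\Phi_\sigma$. The fibration $Z*P$ has the section
\[(1-t_m)\,d(\mu)+t_m\beta_m.\]
By Lemma~\ref{untwist}, $J_A\Phi_\sigma$ has a section.

(2)$\Rightarrow$(1). We use the shuffle map which underlies the product inequality (compare~\cite{GGV}). Let $\xi=\sum_{i=0}^{m-1}t_ie_i\in G_{m-1}X$ and $a\in A$, and let $\lambda$, $\gamma_0$, $\gamma_1$ be the values at $a$ of the functions in~\eqref{kappa}. Divide $[0,1]$ into consecutive intervals $I_0,\dots,I_{m-1}$ of lengths $t_0,\dots,t_{m-1}$. Let $t_i'$ and $t_i''$ be the lengths of $I_i\cap[0,1-\lambda]$ and $I_i\cap[1-\lambda,1]$, and set $t'_m=t''_{-1}=0$.

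Define $w(\xi,a)\in G_m(X\times A)$ to be the point whose $j$-th term, $0\le j\le m$, is
\[t_j'\,(e_j,\gamma_0)\ \text{ if } t_j'>0,\qquad t_{j-1}''\,(e_{j-1},\gamma_1)\ \text{ if } t''_{j-1}>0,\]
and is absent otherwise. The two conditions are open. They exclude each other, since the first implies $t_0+\cdots+t_{j-1}<1-\lambda$ and the second implies the opposite strict inequality. Hence $w\co G_{m-1}X\times A\to G_m(X\times A)$ is a continuous map over $X\times A$. Moreover, $w(\xi,*)=\iota(\xi)$, where $\iota\co G_mX\to G_m(X\times A)|X$ is induced by $e\mapsto(e,o)$.

Composing $w$ with the end point map $\Phi_\sigma\to G_{m-1}X$, we get a map $f\co\Phi_\sigma\times A\to G_m(X\times A)$. A point of $\Phi_\sigma$ is a path starting at $\sigma(x)$. Moving back along these paths deforms the restriction of $f$ over $X$ to the projection followed by $\iota\circ\sigma$. Lemma~\ref{ext} now provides a map $J_A\Phi_\sigma\to G_m(X\times A)$. Therefore $G_m(X\times A)$ has a section.

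Finally, (3)$\Rightarrow$(2) follows from Proposition~\ref{obstruction}, and (2)$\Rightarrow$(3) is Theorem~\ref{normal}.
\end{proof}

\section{Iwase's conjecture}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $m=\cat(X\times S^k)$ is finite. Note that $m\ge1$. By the implication (1)$\Rightarrow$(2) of Theorem~\ref{criterion}, $J_{S^k}\Phi_\sigma$ has a section for some $\sigma$. By Proposition~\ref{susp}, $H(\Phi_\sigma,S^{k+1})=0$. The implication (3)$\Rightarrow$(1) gives $\cat(X\times S^{k+1})\le m$.

If $\cat X$ is finite, then the sequence $\cat(X\times S^k)$ takes only the values $\cat X+1$ and $\cat X$. Since it does not increase, it has the form predicted by Iwase. If $\cat X=\infty$, there is nothing to prove.
\end{proof}

Theorem~\ref{criterion} also identifies the threshold. If $\cat X=m$ and $1\le m<\infty$, then $n(X)$ is the least $k$ for which $H_m(X,S^k)$ contains zero, and $n(X)=\infty$ if there is no such $k$.

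\begin{proof}[Proof of Theorem~\ref{half}]
The first inequality holds because $A$ is a retract of $A\rtimes B$. So we may assume that $m=\cat(X\times A)$ is finite. We may also assume that $m\ge1$, since otherwise $X$, $A$ and $A\rtimes B$ are contractible.

Suppose that $\cat A\le1$. By Theorem~\ref{criterion}, $H_m(X,A)$ contains zero. By Proposition~\ref{smash}, $H_m(X,A\rtimes B)$ contains zero. Since $\cat(A\rtimes B)\le1$, Theorem~\ref{criterion} implies that $\cat(X\times(A\rtimes B))\le m$.

For a general $A$ we argue as in the comparison of topological complexity with its monoidal version (see~\cite{IS}). Let $s=\sum_{i=0}^mt_i(e_i,\beta_i)$ be a section of $G_m(X\times A)$, regarded as a section of $G_{m+1}(X\times A)$. We deform $s|X$ in $m+1$ steps. For $i=m,m-1,\dots,0$ in turn, we transfer the weight $t_i$ linearly from the point $(e_i,\beta_i)$ in the $i$-th place to the point $(e_i,o)$ in the $(i+1)$-st place, which is vacant at that moment.

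Extending this homotopy over $X\times A$, we obtain a section $s'=\sum_{i=0}^{m+1}t_i'(e_i',\beta_i')$ in which all the paths $\beta'_i$ equal $o$ over $X$. Hence the formula
\[(x,[a,b])\mapsto\sum t_i'\,(e_i',\,j_b\circ\beta_i')\]
gives a well-defined section of $G_{m+1}(X\times(A\rtimes B))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{iss}]
We have $\cat(A\rtimes B)\ge\cat A\ge1$. If $\cat A=1$, then $\cat(X\times(A\rtimes B))=\cat X$ by Theorem~\ref{half}. If $\cat A\ge2$, then the same theorem gives
\[\cat(X\times(A\rtimes B))\le\cat X+1<\cat X+\cat(A\rtimes B).\qedhere\]
\end{proof}

\begin{corollary}
Suppose that $\cat A\le1$. Then $\cat(X\times(A\wedge B))\le\cat(X\times A)$ for every pointed $B$. Furthermore, $\cat(X\times A)\le\cat(X\times S^1)$.
\end{corollary}
\begin{proof}
The quotient map $A\rtimes B\to A\wedge B$ has a right homotopy inverse if $A$ is a suspension, and hence if $A$ is a homotopy retract of a suspension. So the first claim follows from Theorem~\ref{half}. The second follows from the first, since $A$ is a homotopy retract of $S^1\wedge\Omega A$.
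\end{proof}

\begin{remark}
The proof of Theorem~\ref{criterion} uses no property of $PX\to X$ beyond its being a fibration. Hence for every fibration $E\to X$ the Schwarz genus of $E\times PS^k\to X\times S^k$ is a nonincreasing function of $k$. For $k=1,3,7$ the free path fibration of $S^k$ is the pullback of $PS^k$ under the division map, and it restricts to $PS^k$ over $\{1\}\times S^k$. Taking for $E$ the free path fibration of a connected CW-complex $Y$, we obtain for topological complexity
\[\TC(Y\times S^7)\le\TC(Y\times S^3)\le\TC(Y\times S^1).\]
\end{remark}

The equality in Theorem~\ref{half} is now known when $\cat A\le1$ and, by~\cite{SS}, when $A$ is highly connected relative to $X$. This suggests a question.

\begin{problem}
Is $\cat(X\times(A\rtimes B))=\cat(X\times A)$ for every simply connected $A$?
\end{problem}

\end{document}
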